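\documentclass{amsart}
\usepackage{amsthm,amsfonts,amssymb,amsmath}

\numberwithin{equation}{section}

\newcommand{\uu}{\underline}
\newcommand{\m}{\mathcal}
\newcommand{\ran}{\operatorname{ran}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Gram Operators and Minimal Contractive Liftings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dey, Gohm and Haria showed that the minimal contractive liftings of a row contraction are classified by the injective symbols of contractive multi-analytic operators. We give a short proof of their theorem, including the equality of defects and the explicit maps in both directions. A minimal lifting is determined by a positive operator $G$ on a Fock space, its Gram operator. A multi-analytic operator $M$ with injective symbol is determined by $MM^*$. The correspondence is the equation $G+MM^*=I$. Apart from elementary Hilbert space theory the proof uses only the minimal isometric dilation.
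\end{abstract}

\maketitle

\section{Introduction}

The classification of contractions by analytic functions goes back to Sz.-Nagy and Foias \cite{NF70} and to de Branges and Rovnyak \cite{dBR66}. Popescu \cite{Po89b} extended the first of these theories to row contractions, and Dey and Gohm \cite{DG11} attached characteristic functions to liftings of row contractions. The question which functions arise from liftings was settled by Dey, Gohm and Haria in \cite[Theorem 3.2]{DGH15}. The purpose of this paper is to give a simpler proof of that theorem.

It relates the following two kinds of objects. Throughout, $d$ is finite or countably infinite and Hilbert spaces may have any dimension. We write $\m H^d$ and $X^{(d)}$ for the direct sum of $d$ copies of a space $\m H$ or of an operator $X$. A tuple $\uu T=(T_1,\ldots,T_d)$ on $\m H$ is read as an operator $\m H^d\to\m H$, and $T_\alpha=T_{\alpha_1}\cdots T_{\alpha_m}$ for a word $\alpha=\alpha_1\ldots\alpha_m$, with $T_\emptyset=I$.

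(1) Let $\Gamma$ be the full Fock space over $\mathbb C^d$, with vacuum vector $e_\emptyset$ and left creation operators $L_j$. For every coefficient space $\m D$ we put $S_j=L_j\otimes I$ on $\Gamma\otimes\m D$. Then $S_i^*S_j=\delta_{ij}I$, and $I-\sum_jS_jS_j^*$ is the projection onto $e_\emptyset\otimes\m D$. A bounded operator $M:\Gamma\otimes\m D\to\Gamma\otimes\m L$ is {\em multi-analytic} if $MS_j=S_jM$ for all $j$. Its {\em symbol} is the operator $\Theta:\m D\to\Gamma\otimes\m L$, $\Theta\delta=M(e_\emptyset\otimes\delta)$. The symbol determines $M$, and $\Theta^*f$ is the vacuum coefficient of $M^*f$.

(2) A tuple $\uu C$ on $\m H_C$ is a {\em row contraction} if $\|\uu C\|\le1$ and a {\em row isometry} if $\uu C^*\uu C=I$. A tuple $\uu E$ on $\m H_E=\m H_C\oplus\m H_A$ is a {\em lifting} of $\uu C$ if $P_{\m H_C}E_j=C_jP_{\m H_C}$ for all $j$, that is, if $E_j^*h=C_j^*h$ for $h\in\m H_C$. Here $P_{\m H}$ is the orthogonal projection onto $\m H$. The lifting is {\em contractive} if $\|\uu E\|\le1$, and {\em minimal} if the vectors $E_\alpha h$ with $h\in\m H_C$ span a dense subspace of $\m H_E$.

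In Section 2 we encode the inner products $\langle E_\alpha h,E_\beta h'\rangle$ in one positive operator $G_E$. For the lifting $\m E(M)$ which comes from the functional model of $M$ we find $G_E=I-MM^*$. In Section 3 we find the same equation for an arbitrary contractive lifting and its characteristic function. The theorem follows, because each side of the equation is a complete invariant. Section 4 shows in two examples how to read off a lifting from $I-MM^*$.

The proof in \cite{DGH15} turns on deciding when the row isometry of the functional model is a {\em minimal} dilation of $\m E(M)$. This takes a lemma on kernels of adjoints of restrictions and an analysis of three nested wandering subspaces (Lemmas 6.1, 2.1, 2.2, Theorem 2.4 and Proposition 3.5 there). Equivalences are then extended to the dilation spaces and restricted back (Proposition 3.14). Our argument needs neither step. Bala, Dey, Haria and Reshmi \cite{BDHR23} gave a second proof that the characteristic function is a complete invariant. They express it through Popescu's characteristic function of the corner of $\uu E$ on $\m H_A$, realize it by a coisometric observable colligation, and use the uniqueness theorem for such colligations (see \cite{BBF07}). We do not need realization theory either.

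The two constructions in the theorem are taken unchanged from \cite{DG11,DGH15}, and the density argument which ends the proof of Proposition \ref{model} is that of \cite[Proposition 2.6(a)]{DGH15}. Working with $I-MM^*$ is the idea of de Branges and Rovnyak. For the Fock space it was developed by Ball, Bolotnikov and Fang \cite{BBF07}; see also the recent model of Martin and Sampat \cite{MS26}. Equation \eqref{pyth} is the analogue for liftings of the known identity between Poisson kernel and characteristic function, and \eqref{symbol} underlies Popescu's Beurling type factorization; for both see \cite{Po06}. For isometric $M$ our invariant amounts to the invariant subspace used in \cite[Section 1]{DG11}. Our contribution is the observation that comparing these positive operators proves the whole classification. No result of the papers named in this paragraph is assumed.

We close the introduction by recalling the minimal isometric dilation \cite{Po89a}. For a row contraction $\uu T$ on $\m H_T$ let $D_T=(I-\uu T^*\uu T)^{1/2}$ and $\m D_T=\overline{\ran}\,D_T\subset\m H_T^d$. The dimension of $\m D_T$ is the {\em defect} of $\uu T$. On $\hat{\m H}_T=\m H_T\oplus(\Gamma\otimes\m D_T)$ define
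\begin{equation}\label{dil}
\uu V^T(h\oplus f)=\uu Th\oplus(e_\emptyset\otimes D_Th+\uu Sf),
\qquad h\in\m H_T^d,\ f\in(\Gamma\otimes\m D_T)^d.
\end{equation}
This is a row isometry and a lifting of $\uu T$. It is minimal, since the vectors $\uu V^Th-\uu Th=e_\emptyset\otimes D_Th$ and their shifts span a dense subspace of $\Gamma\otimes\m D_T$. If a row isometry $\uu V'$ is any lifting of $\uu T$ and $h,h'\in\m H_T$, then $\langle V'_{\beta\gamma}h,V'_\beta h'\rangle=\langle T_\gamma h,h'\rangle$, while $\langle V'_\alpha h,V'_\beta h'\rangle=0$ if neither of $\alpha,\beta$ is an initial segment of the other. These numbers depend only on $\uu T$. Hence $V^T_\alpha h\mapsto V'_\alpha h$ extends to an isometry $U$ on $\hat{\m H}_T$ with
\begin{equation}\label{embed}
U|_{\m H_T}=I,\qquad UV^T_j=V'_jU\quad\text{for all }j.
\end{equation}

\section{Gram Operators and Functional Models}

From now on a row contraction $\uu C$ on $\m H_C$ is fixed. We abbreviate
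\[
\m F=\Gamma\otimes\m D_C,\qquad \hat{\m H}_C=\m H_C\oplus\m F,\qquad \uu V=\uu V^C.
\]
Let $\uu E$ be a contractive lifting of $\uu C$ on $\m H_E=\m H_C\oplus\m H_A$. The row isometry $\uu V^E$ lifts $\uu E$ and therefore $\uu C$, so \eqref{embed} gives an isometry $U:\hat{\m H}_C\to\hat{\m H}_E$. Put $X=P_{\m H_E}U$. Since $P_{\m H_E}V_j^E=E_jP_{\m H_E}$, we have
\begin{equation}\label{X}
X|_{\m H_C}=I,\qquad XV_j=E_jX\quad\text{for all }j.
\end{equation}
These relations force $XV_\alpha h=E_\alpha h$ for $h\in\m H_C$. Thus {\em $X$ is the only bounded operator satisfying \eqref{X}, and $\uu E$ is minimal if and only if $X$ has dense range.} The isometry $U$ fixes $\m H_C$ and so maps $\m F$ into $\m H_C^\perp$. Hence $X=I\oplus Y$ with $Y:\m F\to\m H_A$.

\begin{definition}
The {\em Gram operator} of $\uu E$ is the operator $G_E=Y^*Y$ on $\m F$.
\end{definition}

The name refers to the formula $\langle E_\alpha h,E_\beta h'\rangle=\langle(I\oplus G_E)V_\alpha h,V_\beta h'\rangle$.

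We compute $G_E$ for the liftings given by functional models. Let $M:\Gamma\otimes\m D\to\m F$ be a contractive multi-analytic operator, and put $\Delta=(I-M^*M)^{1/2}$ and $\m R=\overline{\ran}\,\Delta$. Then
\[
W:\Gamma\otimes\m D\to\m F\oplus\m R,\qquad W\xi=M\xi\oplus\Delta\xi,
\]
is an isometry. Multi-analyticity gives $S_i^*\Delta^2S_j=\delta_{ij}\Delta^2$, so $R_j\Delta\xi=\Delta S_j\xi$ defines a row isometry $\uu R$ on $\m R$. The operators $\hat V_j=V_j\oplus R_j$ form a row isometry on $\hat{\m H}_C\oplus\m R$, and $\hat V_jW=WS_j$ because $V_j|_{\m F}=S_j$. Let
\[
\m H_A=(\m F\oplus\m R)\ominus\ran W,\qquad
\m H_E=\m H_C\oplus\m H_A,\qquad
E_j=P_{\m H_E}\hat V_j|_{\m H_E}.
\]
As in \cite{DGH15}, this tuple $\uu E$ is denoted by $\m E(M)$.

\begin{proposition}\label{model}
The tuple $\uu E=\m E(M)$ is a minimal contractive lifting of $\uu C$, and $G_E=I-MM^*$.
\end{proposition}

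\begin{proof}
As a compression of a row isometry, $\uu E$ is a row contraction. It lifts $\uu C$ because $\hat V_j^*h=C_j^*h$ for $h\in\m H_C$. The complement $\ran W$ of $\m H_E$ is invariant under $\hat V_j$, so $P_{\m H_E}\hat V_j=E_jP_{\m H_E}$. Thus the restriction of $P_{\m H_E}$ to $\hat{\m H}_C$ satisfies \eqref{X} and must be $X$. Consequently $Y=P_{\m H_A}|_{\m F}$, and for $f\in\m F$
\[
\|Yf\|^2=\|f\|^2-\|W^*(f\oplus0)\|^2=\|f\|^2-\|M^*f\|^2 .
\]
This says that $G_E=I-MM^*$. Finally, let $a\in\m H_A$ be orthogonal to $\ran Y$. Then $a\perp\m F$, so $a=0\oplus r$ with $r\in\m R$, and $0=W^*a=\Delta r$. Since $\m R=(\ker\Delta)^\perp$, we get $a=0$. So $Y$ and $X$ have dense range, and $\uu E$ is minimal.
\end{proof}

\section{The Correspondence between Liftings and Symbols}

We first fix the two equivalence relations and state the theorem.

\begin{definition}
Two liftings $\uu E$, $\uu E'$ of $\uu C$ are {\em unitarily equivalent} if $uE_j=E'_ju$ for all $j$, for some unitary $u:\m H_E\to\m H_{E'}$ with $u|_{\m H_C}=I$. Two multi-analytic operators with symbols $\Theta:\m D\to\m F$ and $\Theta':\m D'\to\m F$ are {\em equivalent}, and so are these symbols, if $\Theta=\Theta'v$ for some unitary $v:\m D\to\m D'$.
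\end{definition}

\begin{theorem}[{\cite[Theorem 3.2]{DGH15}}]\label{main}
For every row contraction $\uu C$, the map $\m E$ of Section 2 and the map $\m M$ defined below induce mutually inverse bijections between
\begin{itemize}
\item[(a)] equivalence classes of contractive multi-analytic operators $M$ with injective symbol $\Theta:\m D\to\Gamma\otimes\m D_C$, and
\item[(b)] unitary equivalence classes of minimal contractive liftings $\uu E$ of $\uu C$.
\end{itemize}
If $M$ and $\uu E$ correspond, then $\dim\m D$ is the defect of $\uu E$.
\end{theorem}

The proof will also show that $M$ and $\uu E$ correspond exactly when $G_E+MM^*=I$.

To define $\m M$, let $\uu E$ be a contractive lifting and return to the isometry $U$ of Section 2. It maps $\m F$ into $\m H_A\oplus(\Gamma\otimes\m D_E)$, and its first component there is $Y$. We define $M=\m M(\uu E):\Gamma\otimes\m D_E\to\m F$ as the adjoint of the second component:
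\begin{equation}\label{U}
Uf=Yf\oplus M^*f,\qquad f\in\m F.
\end{equation}
In other words, $M$ projects $\Gamma\otimes\m D_E$ onto $U\m F$, which is identified with $\m F$ through $U$. This is the map $\m M$ of \cite{DGH15}, because $U(e_\emptyset\otimes D_Ch)=\uu V^Eh-\uu Ch$ is the canonical identification used there. For minimal $\uu E$ the operator $M$ is called the {\em characteristic function} of the lifting.

\begin{proposition}\label{char}
The operator $M=\m M(\uu E)$ is contractive and multi-analytic, and $G_E=I-MM^*$. If $\uu E$ is minimal, then the symbol $\Theta$ of $M$ is injective.
\end{proposition}

\begin{proof}
Since $U$ is an isometry, \eqref{U} gives
\begin{equation}\label{pyth}
Y^*Y+MM^*=I .
\end{equation}
So $M$ is contractive and $G_E=I-MM^*$. For $k=h\oplus f\in\m H_C^d\oplus\m F^d$ put $Jk=e_\emptyset\otimes D_Ch+\uu Sf$. This is the $\m F$-component of $\uu Vk$, and $J$ has dense range in $\m F$. Now compare the components in $\Gamma\otimes\m D_E$ of the two sides of $U\uu Vk=\uu V^EU^{(d)}k$. By \eqref{dil} and \eqref{U},
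\begin{equation}\label{key}
M^*Jk=e_\emptyset\otimes D_EX^{(d)}k+\sum_jS_jM^*f_j .
\end{equation}
Applying $S_j^*$ gives $S_j^*M^*Jk=M^*f_j=M^*S_j^*Jk$. By density $S_j^*M^*=M^*S_j^*$, so $M$ is multi-analytic. Taking vacuum coefficients in \eqref{key} gives
\begin{equation}\label{vac}
\Theta^*J=D_EX^{(d)}.
\end{equation}
If $\uu E$ is minimal, then $X$ has dense range. By \eqref{vac} the range of $\Theta^*$ is then dense in $\m D_E$, which means that $\Theta$ is injective.
\end{proof}

It remains to see that $G_E$ and $MM^*$ are complete invariants. Both statements come from one elementary fact. If bounded operators $Z,Z'$ with the same domain have dense ranges and $Z^*Z=Z'^*Z'$, then $Zx\mapsto Z'x$ is isometric and extends to a unitary $u$ with $uZ=Z'$.

\begin{lemma}\label{inv}
\leavevmode
\begin{itemize}
\item[(a)] Minimal contractive liftings $\uu E,\uu E'$ of $\uu C$ are unitarily equivalent if and only if $G_E=G_{E'}$.
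\item[(b)] Multi-analytic operators $M,M'$ into $\m F$ with injective symbols $\Theta,\Theta'$ are equivalent if and only if $MM^*=M'M'^*$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $X,X'$ belong to $\uu E,\uu E'$, and recall that $X^*X=I\oplus G_E$. If $u$ is a unitary equivalence, then $uX$ satisfies \eqref{X} for $\uu E'$. So $uX=X'$ and $G_E=G_{E'}$. Conversely, if $G_E=G_{E'}$, the fact above gives a unitary $u$ with $uX=X'$. It fixes $\m H_C$, and $uE_jX=X'V_j=E'_juX$. Since $X$ has dense range, $uE_j=E'_ju$.

(b) If $\Theta=\Theta'v$ with $v$ unitary, then $M=M'(I\otimes v)$ and $MM^*=M'M'^*$. For the converse note that
\begin{equation}\label{symbol}
\Theta\Theta^*=M\Big(I-\sum_jS_jS_j^*\Big)M^*=MM^*-\sum_jS_jMM^*S_j^*,
\end{equation}
with strong convergence if $d=\infty$. So $MM^*=M'M'^*$ implies $\Theta\Theta^*=\Theta'\Theta'^*$. By injectivity $\Theta^*$ and $\Theta'^*$ have dense ranges. Hence $v\Theta^*=\Theta'^*$ for a unitary $v$, that is, $\Theta=\Theta'v$.
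\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Consider the relation $G_E=I-MM^*$ between minimal contractive liftings $\uu E$ and contractive multi-analytic operators $M$ with injective symbol. By Lemma \ref{inv} it depends only on the classes of $\uu E$ and $M$, and it relates each class to at most one class of the other kind. Every $M$ is related to $\m E(M)$ by Proposition \ref{model}, and every $\uu E$ is related to $\m M(\uu E)$ by Proposition \ref{char}. So the relation is a bijection between the classes, given by $\m E$ in one direction and by $\m M$ in the other. If $M$ is related to $\uu E$, then $M$ is equivalent to $\m M(\uu E)$, whose symbol is defined on $\m D_E$. Hence $\dim\m D=\dim\m D_E$.
\end{proof}

The theorem is now proved. We add two consequences of the argument. The first is a description of $\m E(M)$ in which the space $\m R$ does not appear.

\begin{corollary}\label{small}
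Let $M:\Gamma\otimes\m D\to\m F$ be contractive and multi-analytic, and let $Z:\m F\to\m K$ be any operator with dense range and $Z^*Z=I-MM^*$. Then
\[
E'_j(I\oplus Z)=(I\oplus Z)V_j
\]
defines a lifting $\uu E'$ of $\uu C$ on $\m H_C\oplus\m K$ which is unitarily equivalent to $\m E(M)$.
\end{corollary}

\begin{proof}
Let $Y$ belong to $\uu E=\m E(M)$. By Proposition \ref{model} there is a unitary $u$ with $uY=Z$. Then $E'_j=(I\oplus u)E_j(I\oplus u)^*$ satisfies the stated relation, which determines it because $Z$ has dense range.
\end{proof}

\begin{remark}
For $M$ with injective symbol $\Theta$, \cite[Proposition 3.6]{DGH15} writes $\m M\circ\m E(M)=M$, using a canonical identification of $\m D$ with $\m D_E$. Our unitary is this identification. Indeed, let $\uu E=\m E(M)$, let $\Theta_E$ be the symbol of $\m M(\uu E)$, and let $v\Theta^*=\Theta_E^*$ as in Lemma \ref{inv}. For $k=h\oplus f$ as above, put $x=X^{(d)}k=k-(WM^*)^{(d)}f$. Then
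\[
\hat{\uu V}x-\uu Ex=WW^*\hat{\uu V}x=W\Big(M^*Jk-\sum_jS_jM^*f_j\Big)=W(e_\emptyset\otimes\Theta^*Jk),
\]
while $D_Ex=v\Theta^*Jk$ by \eqref{vac}. The vectors $\Theta^*Jk$ are dense in $\m D$. So the canonical isometry $D_Ex\mapsto\hat{\uu V}x-\uu Ex$ sends $v\delta$ to $W(e_\emptyset\otimes\delta)$ for every $\delta\in\m D$.
\end{remark}

\section{Examples for a Single Contraction}

We apply Corollary \ref{small} to the two examples of \cite[Section 5]{DGH15}. Let $d=1$ and $C=\frac12$ on $\m H_C=\mathbb C$. Then $\m F$ is the Hardy space $H^2$, and $V(c\oplus f)=\frac c2\oplus(\frac{\sqrt3}2c+zf)$. The operator $M$ is multiplication by a Schur function $\Theta$.

\begin{example}
Let $\Theta(z)=(z-a)/(1-\bar az)$ with $|a|<1$. Then $I-MM^*$ is the projection onto the span of the reproducing kernel at $a$. We may take $\m K=\mathbb C$ and $Zf=(1-|a|^2)^{1/2}f(a)$. From $Z1=(1-|a|^2)^{1/2}$ and $Z(zf)=aZf$ we obtain the lifting
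\[
\begin{pmatrix}\frac12&0\\[2pt] \frac{\sqrt3}2(1-|a|^2)^{1/2}&a\end{pmatrix}.
\]
\end{example}

\begin{example}
Let $\Theta(z)=z/2$. In the basis $1,z,z^2,\ldots$ we have $I-MM^*=\operatorname{diag}(1,\frac34,\frac34,\ldots)$, and we take for $Z$ its positive square root on $\m K=H^2$. The lifting is
\[
E'(c\oplus f)=\tfrac c2\oplus\big(\tfrac{\sqrt3}2c+Af\big),
\]
where $A$ is the unilateral weighted shift with weights $\frac{\sqrt3}2,1,1,\ldots$. The operator $I-E'^*E'$ is $\frac14$ times the projection onto $0\oplus\mathbb C1$. So the defect is $1$, in agreement with Theorem \ref{main}.
\end{example}

\begin{thebibliography}{BDHR23}

\bibitem[BDHR23]{BDHR23} N. Bala, S. Dey, K. J. Haria and M. N. Reshmi, {\em Characteristic functions and colligations}, arXiv:2301.13811.

\bibitem[BBF07]{BBF07} J. A. Ball, V. Bolotnikov and Q. Fang, {\em Schur-class multipliers on the Fock space: de Branges--Rovnyak reproducing kernel spaces and transfer-function realizations}, in: Operator Theory, Structured Matrices, and Dilations, Theta, Bucharest, 2007; arXiv:math/0610635.

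\bibitem[dBR66]{dBR66} L. de Branges and J. Rovnyak, {\em Canonical models in quantum scattering theory}, in: Perturbation Theory and its Applications in Quantum Mechanics, Wiley, New York, 1966, 295--392.

\bibitem[DG11]{DG11} S. Dey and R. Gohm, {\em Characteristic functions of liftings}, J. Operator Theory {\bf 65} (2011), 17--45.

\bibitem[DGH15]{DGH15} S. Dey, R. Gohm and K. J. Haria, {\em Functional models and minimal contractive liftings}, Complex Anal. Oper. Theory {\bf 9} (2015); arXiv:1402.4220.

\bibitem[MS26]{MS26} R. T. W. Martin and J. Sampat, {\em A non-commutative de Branges--Rovnyak model for row contractions}, arXiv:2601.05211.

\bibitem[Po89a]{Po89a} G. Popescu, {\em Isometric dilations for infinite sequences of noncommuting operators}, Trans. Amer. Math. Soc. {\bf 316} (1989), 523--536.

\bibitem[Po89b]{Po89b} G. Popescu, {\em Characteristic functions for infinite sequences of noncommuting operators}, J. Operator Theory {\bf 22} (1989), 51--71.

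\bibitem[Po06]{Po06} G. Popescu, {\em Operator theory on noncommutative varieties}, Indiana Univ. Math. J. {\bf 55} (2006), 389--442.

\bibitem[NF70]{NF70} B. Sz.-Nagy and C. Foias, {\em Harmonic Analysis of Operators on Hilbert Space}, North-Holland, Amsterdam, 1970.

\end{thebibliography}

\end{document}
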